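# A short proof of the Pingali–Takhtajan theorem on Chern character forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pingali and Takhtajan proved that on any complex manifold, every real $\bar\partial\partial$-exact sum of $(k,k)$-forms is the difference of the Chern character forms of two Hermitian metrics on a trivial bundle. We prove this in under a page, using the series for the logarithm, the Leibniz rule and Whitney's embedding theorem. The metrics are diagonal, and the rank depends only on the dimension. The same method realizes every real sum of $(k,k)$-forms, including the top degree, as a Bott–Chern form.

## 1. The theorem and its history

Let $X$ be a complex manifold of dimension $n\ge1$. It is Hausdorff and second countable, but need not be compact or Kähler. All forms are smooth, and all functions are smooth and real-valued. A Hermitian metric $h$ on the trivial holomorphic bundle $X\times\mathbb C^r$ has curvature and Chern character form

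$$
\Theta_h=\bar\partial(h^{-1}\partial h),\qquad
\operatorname{ch}(h)=\operatorname{tr}\exp\Big(\frac{i}{2\pi}\Theta_h\Big).
$$

**Theorem 1.** *Let $\omega$ be a real $\bar\partial\partial$-exact form on $X$ that is a sum of forms of type $(k,k)$. Then there are diagonal Hermitian metrics $h_1,h_2$ on a trivial bundle $X\times\mathbb C^r$ such that*

$$
\operatorname{ch}(h_1)-\operatorname{ch}(h_2)=\omega .
$$

The condition on types is necessary, since every Chern character form satisfies it. Without the word "diagonal", this is the main theorem of Pingali and Takhtajan [PT, §3.4]. It is a holomorphic counterpart of the "Venice lemma" of Simons and Sullivan [SS, Proposition 2.6].

### Previous proofs

I know of two proofs, both in [PT].

1. **For arbitrary $X$.** The authors compute the total Chern form of a special non-diagonal metric, using a determinant formula over a ring with nilpotents. They turn this into Chern character forms through a form-level identity between exterior powers and the Todd form. They finish with a decomposition lemma for $(k,k)$-forms and a descending induction on the degree. A variant derives the Chern form computation from a Bott–Chern formula for short exact sequences.

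2. **For $X$ with a finite coordinate cover, such as compact $X$, and for submanifolds of $\mathbb C^N$.** They write $\omega$ as a sum of products of forms $i\bar\partial\partial u$, using a partition of unity, a case analysis in coordinates and cut-off functions. They realize each factor by line bundles, by solving a Vandermonde system and rescaling to make the solution integral. They then take tensor products of virtual bundles.

They deduce that every real $(k,k)$-form with $k<n$ is a Bott–Chern form modulo $\operatorname{Im}\partial+\operatorname{Im}\bar\partial$. Later related work gives explicit Bott–Chern forms in low degrees [T] and treats inverses of smooth structured bundles [BP].

### What is new

The main contribution is the proof in §2, which covers every $X$ and is simpler than either proof above. The idea of multiplying Chern characters of trivial line bundles comes from the second proof of [PT]. Each of its two technical steps is replaced by one identity.

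- The identity $z=\log e^z$ replaces the Vandermonde system and gives integer coefficients directly.
- The Leibniz rule for $\bar\partial\partial(\ell^2)$, evaluated at a zero of $\ell$, replaces the case analysis and the patching of charts. This also removes the restriction on $X$.

As a result, the general case needs no non-diagonal metrics, determinants, exterior powers, Todd forms or induction. Both identities are classical: the first is the relation $c_1(L)=\log\operatorname{ch}(L)$ of $K$-theory, and the second is routine in pluripotential theory.

In §3 the same method gives a sharper form of the Bott–Chern corollary of [PT]. It includes $k=n$, it is an equality of forms rather than of classes, and the rank depends only on $n$.

The only theorem quoted in §2 is **Whitney's embedding theorem**: every smooth $d$-manifold embeds smoothly in $\mathbb R^{2d+1}$ [L, Theorem 6.15]. The general proof in [PT] has a finiteness input of the same kind. It uses that every form is a finite sum of terms $f_0\,df_1\wedge\dots\wedge df_k$, which is noted in [PT, §2.2] to follow from Whitney's theorem.

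## 2. Proof of Theorem 1

Let $\Lambda$ be the real vector bundle of real elements of $\bigoplus_{p=0}^n\Lambda^{p,p}T^*X$. Its sections form a commutative algebra $A$. Put

$$
D=\frac{i}{2\pi}\,\bar\partial\partial .
$$

This operator is real and has bidegree $(1,1)$. Taking the real parts of the $(p,p)$-components of a $D$-primitive of $\omega$, we get $\omega=D\eta$ with $\eta\in A$. Directly from the definition,

$$
\operatorname{ch}\big(\operatorname{diag}(e^{u_1},\dots,e^{u_r})\big)=e^{Du_1}+\dots+e^{Du_r}. \tag{1}
$$

Let $R\subset A$ be the set of finite integer combinations of the forms $e^{Du}$, where $u$ ranges over all functions. It is a subring containing $1$, because $e^{Du}\wedge e^{Dv}=e^{D(u+v)}$.

**Step 1. For every function $u$, the form $Du$ lies in $R$.**

Since $(Du)^{n+1}=0$, the logarithmic series terminates:

$$
Du=n!\,\log e^{D(u/n!)}=\sum_{k=1}^{n}(-1)^{k-1}\,\frac{n!}{k}\,\big(e^{D(u/n!)}-1\big)^k\in R. \tag{2}
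$$

**Step 2. Every $\eta\in A$ is a finite sum of terms $f\,Dq_1\wedge\dots\wedge Dq_p$, where $f,q_1,\dots,q_p$ are functions.**

Choose a smooth embedding $(x_1,\dots,x_N):X\to\mathbb R^N$, with $N=4n+1$. Let $Q_1,\dots,Q_m$ be all the products of at most $n$ factors, each of the form $Dx_a$ or $D(x_ax_b)$. We include the empty product $1$. We claim that the $Q_j$ span every fibre $\Lambda_y$.

Let $\alpha$ be a $(1,0)$-covector at $y$. The $dx_a$ span the real cotangent space, so some function $\ell=\sum_a c_a\,(x_a-x_a(y))$, with $c_a\in\mathbb R$, has $d\ell(y)=\alpha+\bar\alpha$. Since $\ell(y)=0$,

$$
D(\ell^2)(y)=\Big(2\ell\,D\ell+\frac{i}{\pi}\,\bar\partial\ell\wedge\partial\ell\Big)(y)=\frac{i}{\pi}\,\bar\alpha\wedge\alpha. \tag{3}
$$

The left side is a linear combination of the $Dx_a(y)$ and $D(x_ax_b)(y)$. By polarization, the covectors $\bar\alpha\wedge\alpha$ span $\Lambda^{1,1}T_y^*X$ over $\mathbb C$. Products of $p$ covectors of type $(1,1)$ span $\Lambda^{p,p}T_y^*X$. So the $Q_j(y)$ span $\Lambda_y\otimes\mathbb C$, and being real, they span $\Lambda_y$.

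The bundle map $T:X\times\mathbb R^m\to\Lambda$, $(y,t)\mapsto\sum_j t_jQ_j(y)$, is therefore onto. For any choice of fibre metrics, $T^*(TT^*)^{-1}$ is a smooth right inverse. Applying it to $\eta$ gives functions $f_j$ with

$$
\eta=\sum_{j=1}^m f_j\,Q_j. \tag{4}
$$

**Conclusion.** Each $Q_j$ is $\partial$-closed and $\bar\partial$-closed, so

$$
\omega=D\eta=\sum_j Df_j\wedge Q_j .
$$

This is a sum of products of forms $Du$, so it lies in $R$ by Step 1. That is,

$$
\omega=\sum_{j=1}^{r}e^{Du_j}-\sum_{j=1}^{s}e^{Dv_j}
$$

for some functions $u_j,v_j$. Comparing the components of degree $0$ gives $r=s$. By (1), the metrics $h_1=\operatorname{diag}(e^{u_j})$ and $h_2=\operatorname{diag}(e^{v_j})$ are as required. $\blacksquare$

**Remark.** The number $m$, the number of factors in each $Q_j$, and the integers in (2) depend only on $n$. Expanding the products without cancelling terms therefore gives a rank $r$ that depends only on $n$. On a surface, for example, (2) reads $Du=4e^{Du/2}-e^{Du}-3$.

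## 3. Bott–Chern forms

This section is not needed for Theorem 1. The Bott–Chern form of a smooth path $(H_t)_{0\le t\le1}$ of Hermitian metrics is

$$
\operatorname{bc}(H_\bullet)=\int_0^1\operatorname{tr}\Big(H_t^{-1}\dot H_t\,\exp\Big(\frac{i}{2\pi}\Theta_{H_t}\Big)\Big)\,dt .
$$

It satisfies $D\operatorname{bc}(H_\bullet)=\operatorname{ch}(H_1)-\operatorname{ch}(H_0)$. Its class modulo $\operatorname{Im}\partial+\operatorname{Im}\bar\partial$ depends only on $H_0$ and $H_1$, and is their Bott–Chern class [BC, §3]. This agrees with the definition by integration over $\mathbb P^1$ used in [PT]; see [BGS, §1(e),(f)].

**Theorem 2.** *For every $\eta\in A$ there is a path $H_t=\operatorname{diag}(e^{v_j+tg_j})$ of metrics on $X\times\mathbb C^r$ with $\operatorname{bc}(H_\bullet)=\eta$. The rank $r$ depends only on $n$, and the functions $g_j$ vanish at every point where $\eta$ vanishes.*

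*Proof.* For such a path,

$$
\operatorname{bc}(H_\bullet)=\sum_{j=1}^r\int_0^1 g_j\,e^{D(v_j+tg_j)}\,dt. \tag{5}
$$

Let $G$ be the set of all forms (5), of any rank, in which every $g_j$ vanishes wherever $\eta$ does. It is an additive group: direct sums give addition, and reversing the path gives negation. We must show that $\eta\in G$.

The $f_j$ in (4) come from $\eta$ by a bundle map, so they vanish wherever $\eta$ does. Each $Q_j$ lies in $R$ by Step 1. Hence $\eta$ is a finite sum of terms $fe^{Dv}$ with $f$ vanishing wherever $\eta$ does, and it suffices to treat one such term. For $s\in\mathbb R$ put

$$
P(s)=\int_0^s f\,e^{D(v+tf)}\,dt=\int_0^1 sf\,e^{D(v+tsf)}\,dt\in G .
$$

This is a polynomial in $s$ of degree at most $n+1$, and $P'(0)=fe^{Dv}$.

Let $M=(n+1)!$ and $(\Delta P)(s)=P(s+1/M)-P(s)$. On polynomials of degree at most $n+1$, Taylor's formula says that $1+\Delta=\exp\big(\frac1M\frac{d}{ds}\big)$. Taking logarithms as in (2) gives the classical Gregory–Newton formula

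$$
P'(0)=\sum_{k=1}^{n+1}(-1)^{k-1}\,\frac Mk\,(\Delta^kP)(0).
$$

The right side is an integer combination of values of $P$, so it lies in $G$. The number of terms and all the integer coefficients used depend only on $n$, and hence so does $r$. $\blacksquare$

**Remark.** The metrics can be taken to be standard away from the support of $\eta$. Let $\chi$ be a function equal to $1$ near $\operatorname{supp}\eta$. Replacing each $v_j$ by $\chi v_j$ does not change (5), and it makes $H_t$ the identity matrix outside $\operatorname{supp}\chi$. Applying $D$ gives Theorem 1 for $\omega=D\eta$ with the same control of supports.

## References

[BC] R. Bott and S. S. Chern, *Hermitian vector bundles and the equidistribution of the zeroes of their holomorphic sections*, Acta Math. **114** (1965), 71–112.

[BGS] J.-M. Bismut, H. Gillet and C. Soulé, *Analytic torsion and holomorphic determinant bundles I. Bott–Chern forms and analytic torsion*, Comm. Math. Phys. **115** (1988), 49–78.

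[BP] I. Biswas and V. P. Pingali, *Inverses of structured vector bundles*, arXiv:1502.00071.

[L] J. M. Lee, *Introduction to Smooth Manifolds*, 2nd ed., Graduate Texts in Mathematics 218, Springer, 2013.

[PT] V. P. Pingali and L. A. Takhtajan, *On Bott–Chern forms and their applications*, Math. Ann. **360** (2014), 519–546; arXiv:1102.1105.

[SS] J. Simons and D. Sullivan, *Structured vector bundles define differential K-theory*, Clay Math. Proc. **11** (2010), 579–599; arXiv:0810.4935.

[T] L. A. Takhtajan, *Explicit computation of the Chern character forms*, Geom. Dedicata **181** (2016), 223–237; arXiv:1402.6279.
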